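# The Logarithmic Threshold of One-pass Principal Component Analysis with Limited Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vectors in $\mathbb R^d$ arrive in arbitrary order, and the leading eigenvector of their Gram matrix must be estimated in one pass without storing that matrix. We determine, up to a factor $(\log\log d)^2$, how large the ratio $R$ of the two leading eigenvalues must be and what accuracy is then possible. The answer is the same for all memory sizes between $d^{1+\delta}$ and $d^{2-\delta}$ bits. If $R$ is below a constant multiple of $\log d$, no estimator attains constant correlation with the eigenvector. If $R$ exceeds a constant multiple of $\log d\,(\log\log d)^2$, a new estimator attains squared error $O(\log d\,(\log\log d)^2/R^2)$, and no estimator improves on the order $\log d/R^2$.

*MSC2020 subject classification*: 62H25, 68W27, 68Q17.

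## 1 Introduction

Principal component analysis summarizes data by the leading eigenvectors of their Gram matrix. In dimension $d$ this matrix has $d^2$ entries, while one eigenvector has only $d$. Methods that read the data once and keep a few vectors have therefore long been of interest (Oja, 1982). Most of their analyses assume independent observations (Mitliagkas et al., 2013; Jain et al., 2016).

Less is known when the order of the data is arbitrary. The natural measure of difficulty is then the spectral ratio $R=\lambda_1/\lambda_2$. Sketches with Frobenius guarantees, such as that of Liberty (2013), need $R$ to be nearly $d$ to work in nearly linear memory. Price and Xun (2024) asked how large $R$ really has to be. For a stream of length $n$, they showed that a variant of Oja's method works in nearly linear memory when $R\gtrsim\log n\log d$, with squared error of order $\log d/R$. They also showed that error below a constant multiple of $R^{-2}$ requires $d^2/\mathrm{poly}(R)$ bits. Kacham and Woodruff (2024) studied randomly ordered streams and the limits of Oja's method. These bounds, the best known to us, leave two questions open. Does a large constant ratio suffice for constant correlation? Is the optimal error closer to $R^{-1}$ or to $R^{-2}$?

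We answer both questions. Our lower bounds use one-way communication, as does the work of Quan and Lin (2022) on one-pass nonparametric regression. They avoid storing a Gram matrix, start accumulating statistics before these are needed, and prove optimality by treating the memory as a message in the index problem of Kremer et al. (1999). For eigenvectors, we replace the array of the index problem by a subspace, and the index by a random unit vector in it. A sharp inequality from integral geometry lets us repeat this communication step many times, at a constant-factor loss each time. As a result, *constant correlation requires $d^2e^{-O(R)}-d$ bits, and with $d^{2-\delta}$ bits the error is at least of order $\log d/R^2$.*

The second contribution is an estimator that nearly meets both bounds. The main obstacle is that the observations carrying the leading direction may be concentrated at unknown times, so the stream cannot be cut in advance into blocks for the power method. We combine many choices of blocks with random signs, and control the resulting noise by a maximal inequality for matrices. *With $d^{1+\delta}$ bits, a ratio of order $\log d\,(\log\log d)^2$ suffices, and the error is at most of order $\log d\,(\log\log d)^2/R^2$.*

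Several tools have earlier sources. Klartag and Regev (2011) used the spherical Radon transform in one-way communication, and Dagan et al. (2019) derived quadratic memory bounds from random subspaces. Our maximal inequality is a variant of the noncommutative Doob inequality of Junge (2002), proved with the projections of Cuculescu (1971). The final step of the estimator is the standard Nyström approximation.

## 2 One-pass Estimation of the Leading Eigenvector

### 2.1 Model

Let $x_1,\dots,x_n\in\mathbb R^d$ be the rows of the stream. Let $A=\sum_tx_tx_t^\top$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and leading unit eigenvector $v$. For $N\ge d$ and $2\le R\le N$, let $\mathcal S(R,N)$ be the class of streams with at most $N$ rows, integer entries in $[-N,N]$, $\lambda_1>0$ and $\lambda_1\ge R\lambda_2$.

A one-pass estimator knows $d,R,N$, may be randomized, and retains $\mathfrak s$ bits between rows. It outputs a unit vector $\hat v$, whose loss is $\sin^2(\hat v,v)=1-\langle\hat v,v\rangle^2$. In the lower bounds, its updates may be arbitrary measurable functions with free access to the time index and to a random string.

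### 2.2 Atoms and Blocks

We run the following procedure in parallel for every power of two $\lambda\in[1/R,2N^4]$, with the rows divided by $\sqrt\lambda$.

Cut the stream into consecutive *atoms* of total squared norm one. When necessary, a row $x$ is split into $\sqrt t\,x$ and $\sqrt{1-t}\,x$, which leaves $A$ unchanged. For a set $J$ of atoms, $A_J$ denotes the Gram matrix of their rows. Let $\nu$ be the least integer with $m:=2^{2^\nu}\ge2d$, so that $m\le4d^2$. Blocks are formed from the first $m$ atoms.

For $0\le j\le\nu$, let $\mathcal T_j$ be the tree of dyadic intervals in $\{1,\dots,m\}$ whose depth is a multiple of $2^j$. For a node $S$, let $S^-$ be the union of its earlier siblings and $S^+$ the union of its later siblings. Each tree defines two directed graphs, whose vertices we call *blocks*.

- The *left graph* has an *opening* block $S^-$ and a *closing* block $S$ whenever $S^-\ne\emptyset$. Its edges are $S^-\to S$; $\;S^-\to U^-$ if $U\subsetneq S$; and $S\to U^-$ if $S$ ends before $U^-$ begins.
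- The *right graph* has an *opening* block $S$ and a *closing* block $S^+$ whenever $S^+\ne\emptyset$. Its edges are $S\to S^+$; $\;U^+\to S^+$ if $U\subsetneq S$; and $U^+\to S$ if $U^+$ ends before $S$ begins.

If $I\to J$, then $I$ ends before $J$ begins. In each graph the opening blocks form a *laminar* family, meaning that any two are nested or disjoint, and so do the closing blocks. We also need the following property.

**(P)** List, with multiplicity, either the in-neighbours of one opening block or the in-neighbours of all closing blocks containing a given atom. The list consists of distinct closing blocks and pairwise disjoint opening blocks.

In a left graph, (P) holds because the sets $S^-$ along a root-to-leaf path are disjoint. In a right graph, it holds because the nodes $S$ with $S^+$ containing a given atom are disjoint.

### 2.3 Randomly Signed Block Products

Fix one of the $2(\nu+1)$ graphs. Take independent uniform signs $\xi_J$, one for each block, and an independent uniform $g\in\{\pm1\}^d$. Put $\mathrm{in}_J^0=g$ for opening blocks and $\mathrm{in}_J^0=0$ for closing blocks. For $1\le r\le p$, define

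$$\mathrm{out}_J^{r}=\eta\,\xi_JA_J\,\mathrm{in}_J^{r-1},\qquad \mathrm{in}_J^{r}=\sum_{I\to J}\mathrm{out}_I^{r}.\tag{1}$$

The parameters $\eta$ and $p$ are chosen in Section 2.5. Just before atom $i$ is read, we inspect the following *probes* of each degree $1\le r\le p$:

- the vector $\mathrm{in}_J^r$, for each opening block $J$ that begins at $i$;
- the sum of $\mathrm{in}_J^r$ over all closing blocks $J$ that contain $i$.

For each degree, $O(\log m)$ stored vectors suffice to compute these quantities. Outputs of completed closing blocks are kept as running sums, one overall and one for each node containing the current atom. In a left graph, opening blocks with a common parent begin together and share their input, so one running product serves them all. In a right graph, closing blocks with a common parent end together and share their out-neighbours. Only the sum of their outputs is needed, and it is updated from the signed sum of their inputs. This leaves $O(1)$ vectors for each level of the tree.

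### 2.4 Pre-estimation and the Final Estimator

We run an odd number $O(\log d)$ of batches, each consisting of $K$ independent copies of (1). For a probe $w$, every batch gives an empirical version of $M=\mathbb E\,ww^\top$, held in factored form. Let $\hat M$ be the version with the smallest median Frobenius distance to all the versions.

Each graph maintains a subspace $\mathcal D$, initially zero. At each probe, while $\dim\mathcal D<K$ and some unit vector $u\perp\mathcal D$ satisfies $u^\top\hat Mu\ge d/8$, we add $u$ to $\mathcal D$.

We cannot yet tell which version of $\mathcal D$ will be useful, so we pre-estimate for all of them. After each addition, we save a basis matrix $Q$ of $\mathcal D$ and start accumulating $BQ$. Here $B$ is the Gram matrix of the original rows, from the current row to the end of the stream. At the end, each saved version yields

$$\hat A=BQ\,(Q^\top BQ)^{\dagger}\,Q^\top B\preceq B\preceq A.\tag{2}$$

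Among all scales, graphs and versions, we select the $\hat A$ with the largest top eigenvalue. Its leading unit eigenvector is $\hat v$.

### 2.5 Tuning Parameters and Memory

Given $\delta\in(0,1)$, put $\epsilon=\delta/9$, $q=1/(1-\epsilon)$ and $q^*=1/\epsilon$. With the constants of Lemma 2 below, set

$$\eta^{-2}=4(C_q+C_{q^*}),\qquad p=\lceil\epsilon\log_9d\rceil,\qquad K=\lceil d^{4\epsilon}\rceil .$$

The algorithm stores $dK^2(\log N)^{O(1)}$ numbers.

Finite precision causes no difficulty. Recursion (1) has depth $O(\log d)$, and one step enlarges values and errors by at most $N^{O(1)}$. Hence $O(\log^2N)$ bits per entry change each empirical matrix by less than one in Frobenius norm. Vectors added to $\mathcal D$ are rounded to $O(\log N)$ bits, finely enough that they remain nearly orthonormal. The products $BQ$ are then stored exactly.

## 3 Convergence Rate

**Theorem 1.** *For each $\delta\in(0,1)$ there is $C_\delta$ such that the following holds whenever $d\ge C_\delta$ and $R\ge C_\delta\log d\,(\log\log d)^2$. The estimator of Section 2 uses $d^{1+\delta}(\log N)^{O(1)}$ bits. On every stream in $\mathcal S(R,N)$, with probability at least $1-1/d$,*

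$$\sin^2(\hat v,v)\le C_\delta\,\frac{\log d\,(\log\log d)^2}{R^2}.$$

*Notation and convention.* We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_q$ for the Schatten norm. Put $P=\mathrm{Id}-vv^\top$ and

$$s=6\cdot3^{1/\epsilon}/\eta,\qquad R_0=52(\nu+1)^2(p+1)s=O_\delta\big(\log d\,(\log\log d)^2\big).$$

We assume that $R\ge36R_0$ and that $d$ is large. Consider a run with $\lambda_1/R\le\lambda\le2\lambda_1/R$, and work in its units, so that

$$\|PAP\|\le1,\qquad R/2\le\lambda_1\le R.$$

The *mass* of a set $J$ of atoms is $\mu(J)=v^\top A_Jv$. A single atom has mass at most one.

Distinct paths in a graph give distinct monomials in the signs. Therefore the second moment of a probe of degree $r$ is a sum of terms $\eta^{2r}FF^\top$, where $F=A_{J_r}\cdots A_{J_1}$ and $J_1\to\cdots\to J_r$ is a path starting at an opening block. In particular, the second moments $M_J^r$ of $\mathrm{in}_J^r$ and $Y_J^r$ of $\mathrm{out}_J^r$ satisfy

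$$Y_J^{r+1}=\eta^2A_JM_J^rA_J .$$

By (P), each probe has second moment $\sum_IY_I^r$, summed over the corresponding list.

### 3.1 Growth in the Leading Direction

**Lemma 1.** *In at least one graph, some probe has $v^\top Mv>d$ at a time when the atoms already read have mass at most $R_0$.*

*Proof.* Put $\sigma=2(\nu+1)s$. We first claim that every interval $I\subseteq\{1,\dots,m\}$ of mass at least $12\sigma$ contains a block $S^-$ or $S^+$ of some tree, such that both this block and $S$ have mass at least $s$.

It suffices to find dyadic intervals $W'\subsetneq W$ with $\mu(W')\ge\sigma$, such that the part of $W$ on one side of $W'$ lies in $I$ and has mass at least $\sigma$. Indeed, the range of depths from $W$ to $W'$ splits into at most $2(\nu+1)$ ranges of the form $[t2^j,(t+1)2^j]$. Each contributes one possibly empty set $S^\pm$ of $\mathcal T_j$ with $S\supseteq W'$, and these sets partition that part of $W$.

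Suppose that $I$ contains a dyadic interval $W$ of mass at least $4\sigma$. Pass repeatedly to the heavier half until the mass is at most $2\sigma$. The resulting $W'$ has mass above $\sigma$, and one side of it in $W$ has mass at least $\sigma$.

Otherwise, split $I$ at the midpoint of the smallest dyadic interval containing it. One piece $I'$ has mass at least $6\sigma$, and by symmetry we may assume it is an initial segment of a dyadic interval $W$. Let $W'$ be the smallest dyadic interval that contains the last atom of $I'$ and has $\mu(W'\cap I')\ge\sigma$. Minimality gives $\mu(W'\cap I')<\sigma+4\sigma$. So the part of $W$ before $W'$ has mass above $\sigma$, and the claim follows.

Now cut the beginning of the stream into $2(\nu+1)(p+1)$ consecutive intervals, each of mass between $12\sigma$ and $13\sigma$. Their total mass is at most $R_0$. Their total trace is thus at most $R_0+d\le m$, so they lie within the first $m$ atoms. Apply the claim to each interval. At least $p+1$ of the blocks obtained belong to the same graph.

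Suppose this is a left graph, and let $S^-$ and $U^-$ be consecutive blocks among them. If $U^-$ misses $S$, then $S^-\to S\to U^-$ is a path. If $U^-$ meets $S$, the parent of $U$ must lie inside $S$, since otherwise $U^-$ would contain $S^-$. In that case $S^-\to U^-$ is an edge. A right graph is treated symmetrically, with $S$ placed before the first block $S^+$. In either case we obtain a path $J_1\to\cdots\to J_{p+1}$ that starts at an opening block, stays within the chosen intervals, and has all masses at least $s\ge6$.

For a block $J$ of mass $\mu\ge6$, we have $\|PA_Jv\|\le\sqrt\mu$ and $\|PA_JP\|\le1$. If $\|Py\|\le\langle v,y\rangle$, then

$$\langle v,A_Jy\rangle\ge(\mu-\sqrt\mu)\langle v,y\rangle,\qquad\|PA_Jy\|\le(\sqrt\mu+1)\langle v,y\rangle .$$

Thus $A_J$ preserves this cone and multiplies the $v$-coordinate by at least $\mu/2$. It follows that $v^\top M_{J_{p+1}}^pv\ge(\eta s/2)^{2p}>d$. A probe at the beginning of $J_{p+1}$ has second moment at least $M_{J_{p+1}}^p$. ∎

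### 3.2 Control of the Other Directions

Let $\Pi_J$ denote the projection onto the coordinates in $J$. The next lemma is proved in the supplement.

**Lemma 2.** *For $1<q<\infty$ there is $C_q\ge1$ with the following property. Given a matrix $T\succeq0$ and a laminar family $\mathcal L$ of nonempty sets of coordinates, there are matrices $D_J\succeq0$, $J\in\mathcal L$, such that*

$$\Pi_IT\Pi_I\preceq\sum_{J\subseteq I}D_J\quad(I\in\mathcal L),\qquad\Big\|\sum_JD_J\Big\|_q\le C_q\|T\|_q .$$

Fix the graph given by Lemma 1, and let $\tau$ be the first time at which one of its probes has $v^\top Mv>d$. The graph and $\tau$ depend only on the stream.

**Lemma 3.** *For each $1\le r\le p$ there is $\bar Z_r\succeq0$ with $\operatorname{tr}\bar Z_r\le2d^{1+\epsilon}R_0^2$, such that every probe of degree $r$ at a time at most $\tau$ satisfies*

$$M\preceq\bar Z_r,\qquad\|PMP\|\le dR_0 .$$

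*Proof.* Let $X$ be the matrix of the rows in atoms before $\tau$. Then $\|XP\|\le1$ and $\|Xv\|^2\le R_0$. We regard blocks as sets of row indices, and consider only blocks ending before $\tau$.

We construct $Z_r=PZ_rP$ with $\|Z_r\|_q\le dR_0$, such that $PMP\preceq Z_r$ for all probes of degree $r$ up to time $\tau$. For degree zero, where $M$ is $\mathrm{Id}$ or $0$, take $Z_0=P$.

Suppose $Z_r$ is given. Before time $\tau$ we have $v^\top Mv\le d$, so

$$M\preceq2PMP+2(v^\top Mv)vv^\top\preceq Z:=2Z_r+2d\,vv^\top .$$

Thus $M_J^r\preceq Z$ for each opening block $J$. Also $\sum_{J\ni i}M_J^r\preceq Z$ for each atom $i<\tau$, where the sum is over closing blocks. Put

$$\tilde Z=XZX^\top,\qquad T_J=\Pi_JXM_J^rX^\top\Pi_J .$$

Then $\|\tilde Z\|_q\le4dR_0$ and $Y_J^{r+1}=\eta^2X^\top T_JX$.

For opening blocks, $T_J\preceq\Pi_J\tilde Z\Pi_J$. Lemma 2 gives a matrix $D$ with $\|D\|_q\le C_q\|\tilde Z\|_q$ that dominates every sum of $T_J$ over disjoint opening blocks.

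Let $D'$ be the sum of $T_J$ over all closing blocks. Given $G\succeq0$ with $\|G\|_{q^*}\le1$, apply Lemma 2 to $G$ and the closing blocks, obtaining matrices $D_I$. Then

$$\operatorname{tr}(D'G)=\sum_J\operatorname{tr}\big(XM_J^rX^\top\Pi_JG\Pi_J\big)\le\sum_I\operatorname{tr}\Big(X\Big(\sum_{J\supseteq I}M_J^r\Big)X^\top D_I\Big)\le\operatorname{tr}\Big(\tilde Z\sum_ID_I\Big).$$

Hölder's inequality and duality give $\|D'\|_q\le C_{q^*}\|\tilde Z\|_q$.

By the choice of $\eta$, the matrix $H=\eta^2(D+D')$ satisfies $\|H\|_q\le dR_0$. By (P), every probe of degree $r+1$ up to time $\tau$ has $M\preceq\bar Z_{r+1}:=X^\top HX$. Taking $Z_{r+1}=P\bar Z_{r+1}P$ completes the induction. Finally,

$$\operatorname{tr}\bar Z_{r+1}\le d^{1-1/q}\|X\|^2\|H\|_q\le d^{\epsilon}(R_0+1)\,dR_0.\qquad∎$$

### 3.3 Proof of Theorem 1

A probe $w$ is a vector-valued polynomial of degree at most $p+1$ in independent signs. For a real polynomial $f$ of degree $t$ in such signs, $\mathbb Ef^4\le9^t(\mathbb Ef^2)^2$ (Bonami, 1970). Applied to each coordinate and combined with Minkowski's inequality, this gives $\mathbb E\|w\|^4\le9^{p+1}(\operatorname{tr}M)^2$.

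By Lemma 3, up to time $\tau$ the mean squared Frobenius error of one batch is at most

$$9^{p+1}(\operatorname{tr}M)^2/K\le324\,d^{2-\epsilon}R_0^4=o(d^2).$$

So a batch has error at most $d/48$ with probability at least $0.9$, rounding included. If more than half of the batches do, the median rule gives $\|\hat M-M\|\le d/16$. There are $O(mp)$ probes. With $O(\log d)$ batches, this bound holds for all probes up to time $\tau$ with probability at least $1-1/d$. We work on that event.

A vector $u$ added to $\mathcal D$ by time $\tau$ satisfies $u^\top\bar Z_ru\ge d/16$ for some $r$. These vectors are nearly orthonormal, so their number is $O(pd^\epsilon R_0^2)<K$. The cap on $\dim\mathcal D$ is therefore not reached.

Consider the probe at time $\tau$ with $\alpha:=v^\top Mv>d$. After it is processed, $u^\top Mu\le d/4$ for every unit vector $u\perp\mathcal D$. Let $v_{\mathcal D}$ be the projection of $v$ onto $\mathcal D$. Then

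$$\sqrt\alpha\le\|M\|^{1/2}\|v_{\mathcal D}\|+\sqrt d/2,\qquad\|M\|\le\alpha+\|PMP\|\le2R_0\alpha .$$

Hence $\|v_{\mathcal D}\|^2\ge1/(8R_0)$. So $\mathcal D$ contains the vector $v_{\mathcal D}/\|v_{\mathcal D}\|^2=v+e$, where $e\perp v$ and $\|e\|^2\le8R_0$.

For this version of $\mathcal D$, write $B=X^\top X$, where $X$ now holds the rows used in (2). Then $\hat A=X^\top\Pi X$, with $\Pi$ the projection onto $X\mathcal D$. Consequently

$$v^\top\hat Av=\|Xv\|^2-\operatorname{dist}(Xv,X\mathcal D)^2\ge(\lambda_1-R_0)-\|Xe\|^2\ge\lambda_1-9R_0 .$$

The selected matrix thus has top eigenvalue $\rho\ge\lambda_1(1-18R_0/R)\ge\lambda_1/2$. By (2),

$$\rho\,\hat v\hat v^\top\preceq A\preceq\bar A:=\lambda_1(vv^\top+P/R).$$

This implies $\rho\,\hat v^\top\bar A^{-1}\hat v\le1$, that is, $1+(R-1)\sin^2(\hat v,v)\le\lambda_1/\rho$. Therefore $\sin^2(\hat v,v)\le72R_0/R^2$. ∎

## 4 Space Complexity and Minimaxity

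### 4.1 Spectral Ratio, Accuracy and Memory

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $0<\gamma\le1$ and $2\le R\le d$. If a one-pass estimator attains $\langle\hat v,v\rangle^2\ge\gamma$ with probability at least $2/3$ on every stream in $\mathcal S(R,d^5)$, then*

$$\mathfrak s\ge\gamma d^2e^{-CR}-d .$$

**Theorem 3.** *For each $\delta\in(0,1)$ there is $c>0$ such that the following holds for large $d$ and $\log d\le R\le d$. For every one-pass estimator with $\mathfrak s\le d^{2-\delta}$, there is a stream in $\mathcal S(R,d^5)$ on which $\sin^2(\hat v,v)\ge c\log d/R^2$ with probability at least $1/2$.*

Together with Theorem 1, these results give the phase transition.

**Corollary 1.** *Fix $\delta\in(0,1/2)$. Let $d$ be large, $N=d^5$, $R\le d$ and $d^{1+\delta}\le\mathfrak s\le d^{2-\delta}$.*

1. *If $R\le c_\delta\log d$, no estimator guarantees $\langle\hat v,v\rangle^2\ge d^{-\delta/2}$ with probability $2/3$.*
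2. *If $R\ge C_\delta\log d\,(\log\log d)^2$, the smallest loss that can be guaranteed with probability $2/3$ lies between $c_\delta\log d/R^2$ and $C_\delta\log d\,(\log\log d)^2/R^2$.*

### 4.2 A Geometric Index Problem

In the index problem, a message of $\mathfrak s$ bits about an array of length $k$ carries about $\mathfrak s/k$ bits on a random entry. We need a similar statement for a random vector in a subspace. It must also allow the sender to have some information about that vector already.

Write $\|f\|_{a,V}$ for the $L^a$ norm under the uniform probability measure on the unit sphere of $V$. Let $a^*$ be the exponent conjugate to $a$.

We use the following inequality of Busemann and Straus (1960) and Grinberg (1991), proved for bounded Borel sets $E\subset\mathbb R^D$ by Gardner (2007). If $W$ is a uniform $k$-dimensional subspace, $1\le k<D$, and $\omega_k$ is the volume of the unit $k$-ball, then

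$$\mathbb E\big(\mathrm{vol}_k(E\cap W)/\omega_k\big)^D\le\big(\mathrm{vol}_D(E)/\omega_D\big)^k .$$

Let $f\ge0$ be bounded and Borel, and let $E$ have radial function $f^{a/k}$. For $V=\mathbb R^D$ and $a\ge1$, we obtain

$$\big(\mathbb E\,\|f\|_{a,W}^{aD}\big)^{1/(aD)}\le\|f\|_{aD/k,V}.\tag{3}$$

**Lemma 4.** *Let $W$ be a uniform $k$-dimensional subspace of a $D$-dimensional space $V$, and let $v$ be a uniform unit vector in $W$. Let $Z$ take at most $2^{\mathfrak s}$ values. Put $h_z(v,W)=\Pr(Z=z\mid v,W)$ and $\bar h_z(v)=\Pr(Z=z\mid v)$. For $a\ge1$,*

$$\sum_z\|\bar h_z\|_{(aD/k)^*,V}\le2^{\mathfrak s/(aD)}\sum_z\mathbb E\,\|h_z(\cdot,W)\|_{a^*,W}.$$

*Proof.* Put $H_z=\|h_z(\cdot,W)\|_{a^*,W}\in[0,1]$ and $t=1/(aD)$. For bounded $f\ge0$, two applications of Hölder's inequality, followed by (3), give

$$\mathbb E\big[f(v)\bar h_z(v)\big]\le\mathbb E\big[H_z\|f\|_{a,W}\big]\le(\mathbb EH_z)^{1-t}\,\|f\|_{aD/k,V}.$$

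By duality, $\|\bar h_z\|_{(aD/k)^*,V}\le(\mathbb EH_z)^{1-t}$. Concavity gives $\sum_z(\mathbb EH_z)^{1-t}\le2^{\mathfrak st}(\sum_z\mathbb EH_z)^{1-t}$. The lemma follows because $\sum_z\mathbb EH_z\ge1$. ∎

### 4.3 The Hard Streams

We use a standard consequence of concentration on the sphere and a net argument. In a $D$-dimensional space, let $E$ be a fixed subspace and $F$ a uniform one, both of dimension at most $t$. For an absolute constant $C_0\ge1$, their orthogonal projections satisfy

$$\Pr\big(\|P_FP_E\|>C_0\sqrt{t/D}\big)\le2e^{-t}.\tag{4}$$

Put $b=\lceil128C_0^2\rceil$. Given an integer $L\ge12$, let $k=\lfloor d/(bL)^2\rfloor$ and $\ell=bk$, and assume $k\ge10L$. Draw a uniform unit vector $v$, and a uniform $\ell$-dimensional subspace $V_1$ containing it. Then, successively:

- draw a uniform $k$-dimensional $W_j$ with $v\in W_j\subset V_j$;
- draw a uniform $\ell$-dimensional $V_{j+1}$ containing $W_j$.

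In round $j=1,\dots,L$, the stream presents an orthonormal basis of $V_j$, chosen as a measurable function of $V_j$ alone. Thus $A=Lvv^\top+A'$, where $A'v=0$.

**Lemma 5.** *With probability at least $1-4L^2e^{-k}$, we have $\|A'\|\le5.5$.*

*Proof.* Let $V_j'$ and $W_j'$ be the parts of $V_j$ and $W_j$ orthogonal to $v$. Write $V_j'=W_{j-1}'\oplus F_j$ as an orthogonal sum. Given the past, $W_j'$ is uniform in $V_j'$, and $F_j$ is uniform in $W_{j-1}^\perp$. By (4), with the stated probability,

$$\|P_{W_j'}P_{W_{j-1}'}\|\le\tfrac12,\qquad\|P_{F_j}P_{V_i'}\|\le\tfrac1{8L}\qquad\text{for all }i<j .$$

For fixed $i$, the numbers $c_j=\|P_{W_j'}P_{V_i'}\|$ therefore satisfy $c_i\le1$ and $c_j\le c_{j-1}/2+1/(8L)$. It follows that, for $j\ge i$,

$$\|P_{V_{j+1}'}P_{V_i'}\|\le2^{-(j-i)}+\frac3{8L}.$$

The norm of $A'=\sum_jP_{V_j'}$ equals that of the block matrix $(P_{V_i'}P_{V_j'})_{i,j}$. This is at most the largest row sum of the block norms, which is at most $1+4+3/8$. ∎

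To obtain integer data, we multiply the rows by $d^4$ and round. For all streams used below, this changes $A$ by $O(d^{-2})$ in the original units. By the Weyl and Davis–Kahan inequalities, it changes the eigenvalues and the leading eigenvector by $O(d^{-2})$.

Fix the random string of an estimator, and let $Z_j$ be its memory after round $j$. We regard $Z_j$ as the message sent by the holder of $V_j$ to the holder of $V_{j+1}$.

**Proposition 1.** *Put $a=b^{L-1}d/\ell$. Suppose each function $\phi_z:S^{d-1}\to[0,1]$ has mean at most $\beta$ under the uniform measure. Then*

$$\mathbb E\,\phi_{Z_L}(v)\le2^{2\mathfrak s/\ell}\beta^{1/a}.$$

*Proof.* Let $a_j=b^{j-1}$, and define

$$g_{j,z}(v,V_j)=\Pr(Z_j=z\mid v,V_j),\qquad\Phi_j=\sum_z\mathbb E\,\|g_{j,z}(\cdot,V_j)\|_{a_j^*,V_j}.$$

Since $Z_1$ is a function of $V_1$, we have $\Phi_1=1$.

By rotational invariance, given $V_{j+1}$ the pair $(v,W_j)$ is distributed as in Lemma 4. The construction also gives

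$$h_z(v,W_j):=\Pr(Z_j=z\mid v,W_j,V_{j+1})=\mathbb E\big[g_{j,z}(v,V_j)\mid v,W_j\big],$$

where $V_j$ is uniform among the subspaces containing $W_j$. Minkowski's and Jensen's inequalities yield

$$\mathbb E\|h_z(\cdot,W_j)\|_{a_j^*,W_j}\le\mathbb E\|g_{j,z}(\cdot,V_j)\|_{a_j^*,W_j}\le\mathbb E\|g_{j,z}(\cdot,V_j)\|_{a_j^*,V_j}.$$

Apply Lemma 4 inside $V_{j+1}$, and then average over $V_{j+1}$. The next state $Z_{j+1}$ is a function of $(Z_j,V_{j+1})$, and merging states cannot increase a sum of norms. Hence

$$\Phi_{j+1}\le2^{\mathfrak s/(a_j\ell)}\Phi_j .$$

One more application of Lemma 4, with $W=V_L$ and $V=\mathbb R^d$, gives

$$\sum_z\|\Pr(Z_L=z\mid v=\cdot)\|_{a^*,\mathbb R^d}\le2^{(\mathfrak s/\ell)(1+1/b+1/b^2+\cdots)}\le2^{2\mathfrak s/\ell}.$$

Hölder's inequality completes the proof, since $\|\phi_z\|_{a,\mathbb R^d}\le\beta^{1/a}$. ∎

### 4.4 Proofs of the Lower Bounds

We use the bounds $\ell\ge d/(2bL^2)$ and $a\le2b^LL^2$. We also use the fact that a uniform unit vector in $\mathbb R^D$ has absolute inner product at least $t$ with a fixed unit vector with probability at most $2e^{-Dt^2/2}$.

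*Proof of Theorem 2.* There is nothing to prove unless $\gamma d>e^{CR}$. Take $L=\lceil6R\rceil$. If $C$ is large, then $k\ge10L$, and by Lemma 5 the rounded stream lies in $\mathcal S(R,d^5)$ with probability at least $0.99$. Its leading eigenvector is within $O(d^{-2})$ of the planted vector $v$.

For some choice of the random string, we therefore have $\langle\hat v,v\rangle^2\ge\gamma/4$ with probability at least $1/2$. Proposition 1 with $\beta=2e^{-d\gamma/8}$ gives

$$\tfrac12\le2^{2\mathfrak s/\ell+1}e^{-d\gamma/(8a)}.$$

Thus $\mathfrak s\ge\ell d\gamma/(12a)-\ell\ge\gamma d^2e^{-CR}-d$. ∎

*Proof of Theorem 3.* Take $L=\lfloor c_1\log d\rfloor$, with $c_1\le1$ so small that $ad/\ell\le d^{\delta/2}$ for large $d$. Then $\mathfrak s/\ell=o(d/a)$ and $d/a\to\infty$.

Append the row $\sqrt{7R}\,u$, where $u$ is a uniform unit vector subject to $\langle u,v\rangle=\sqrt{1-1/L}$. Given $v$, it is drawn independently of the earlier rounds. Write

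$$v=\sqrt{1-1/L}\;u+L^{-1/2}e,\qquad e\perp u,\quad\|e\|=1 .$$

Given $u$, the vector $e$ is uniform on the unit sphere of $u^\perp$.

Now $A=7Ruu^\top+Lvv^\top+A'$. On the event of Lemma 5, the compression $A_\perp$ of $A$ to $u^\perp$ has norm at most $6.5$. So $\lambda_2\le6.5$ and $7R\le\lambda_1\le9R$, and the rounded stream lies in $\mathcal S(R,d^5)$.

Write the leading eigenvector as $v_1=\alpha u+y$, with $y\perp u$ and $\alpha\ge0$. Since $A'v=0$, we have $\|A'u\|\le5.5/\sqrt L$. The eigenvector equation gives

$$(\lambda_1-A_\perp)y=\alpha P_{u^\perp}Au=\alpha\big(\sqrt{L-1}\,e+O(L^{-1/2})\big).$$

Hence $y=(\sqrt L/\lambda_1)(e+o(1))$.

If $\sin(\hat v,v_1)\le\sqrt L/(100R)$, then the normalized projection of $\hat v$ onto $u^\perp$ has absolute inner product at least $1/2$ with $e$. This projection is a function of $(Z_L,u)$. For a fixed state $z$, let $\phi_z(v)$ be the probability over $u$ that it has this property. The mean of $\phi_z$ is at most $2e^{-(d-1)/8}$.

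By Proposition 1, the probability of attaining this accuracy tends to zero, uniformly over the random string. Rounding moves $v_1$ by only $o(\sqrt L/R)$. Averaging over the streams proves the theorem. ∎

## 5 Discussion

The results locate both the threshold and the error rate up to a factor $(\log\log d)^2$, and we have not removed this factor. It enters in Lemma 1, once in splitting a range of depths and once in choosing a tree.

The lower bounds cover estimators with $d(\log d)^{O(1)}$ bits, but Theorem 1 uses $d^{1+\delta}$ bits. Whether its guarantee survives with only polylogarithmic overhead remains open. The extra memory is spent mainly on estimating second moments of the probes, whose noise may spread over many directions.

## Supplementary Material: Proof of Lemma 2

Suppose first that $T$ is a projection of rank $\rho$. For each integer $t\ge1$, we construct subspaces $E_{t,I}\subseteq\mathbb R^I$, treating smaller sets $I$ first. Start with the sum of the spaces $E_{t,J}$ over $J\subsetneq I$. Compress $T$ to the orthogonal complement of this sum in $\mathbb R^I$, and add an orthonormal basis of the eigenvectors with eigenvalues above $2^{-t}$. Then

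$$y^\top Ty\le2^{-t}\|y\|^2\qquad\text{for }y\in\mathbb R^I,\ y\perp E_{t,I}.$$

For fixed $t$, laminarity makes all the added vectors orthonormal. Each satisfies $y^\top Ty>2^{-t}$, so there are at most $2^t\rho$ of them.

Let $F_{t,I}$ be the projection onto $E_{1,I}+\cdots+E_{t,I}$, and put $F_{0,I}=0$. Fix $\kappa\in(1/q,1)$. For $y\in\mathbb R^I$, decompose $y$ along the increments $F_{t,I}-F_{t-1,I}$. The remainder is annihilated by $T$, so

$$\|T^{1/2}y\|\le\sum_{t\ge1}2^{-(t-1)/2}\|F_{t,I}y\| .$$

The Cauchy–Schwarz inequality then gives

$$\Pi_IT\Pi_I\preceq c_\kappa\sum_{t\ge1}2^{-\kappa t}F_{t,I}.$$

Let $G_{t,I}$ be $F_{t,I}$ minus the sum of $F_{t,J}$ over the maximal sets $J\subsetneq I$ in $\mathcal L$. These are mutually orthogonal projections as $I$ varies, and $F_{t,I}=\sum_{J\subseteq I}G_{t,J}$. Their sum $G_t=\sum_JG_{t,J}$ is a projection of rank at most $2^{t+1}\rho$.

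For general $T$, let $T_h$ be its spectral projection for $(2^{h-1},2^h]$, and let $\rho_h$ be the rank of $T_h$. Then $T\preceq\sum_h2^hT_h$ and $\sum_h2^{hq}\rho_h\le2^q\|T\|_q^q$. Apply the construction to each $T_h$, and set

$$D_J=c_\kappa\sum_{t\ge1}2^{-\kappa t}\sum_h2^hG_{t,J}^{(h)} .$$

These matrices satisfy the required domination.

To bound their sum, put $H_t=\sum_h2^hG_t^{(h)}$. The terms with index at most $h$ have total operator norm at most $2^{h+1}$. So $H_t$ has at most $2^{t+1}\sum_{h'>h}\rho_{h'}$ eigenvalues above $2^{h+1}$. Consequently

$$\|H_t\|_q^q\le\sum_h2^{(h+2)q}\,2^{t+1}\sum_{h'>h}\rho_{h'}\le c_q\,2^t\|T\|_q^q .$$

Since $\kappa>1/q$, the series $\sum_t2^{-\kappa t}2^{t/q}$ converges. The triangle inequality gives $\|\sum_JD_J\|_q\le C_q\|T\|_q$. ∎
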